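\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Comb}{\mathrm{Comb}(\Z,H)}

\title{Sharp criteria for double and triple collisions on comb graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study independent simple random walks on the comb over $\Z$ whose tooth at $x$ has length $H_x$. For i.i.d.\ lengths with an arbitrary law, we prove that two walks almost surely collide infinitely often if and only if
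\[
\sum_{n\ge1}\frac{\bE[\log(2+H_0\wedge n)]}{(1+\bE[H_0\wedge n])^{3/2}}=\infty,
\]
and we find the corresponding necessary and sufficient condition for three walks. In particular, the critical tail $\bP(H_0>z)\sim Cz^{-1/3}$ gives infinitely many collisions, as conjectured by De Ambroggio, Ng, Nitzschner and Scali. Also, some laws of infinite mean give infinitely many triple collisions. We further obtain necessary and sufficient conditions, for two and for three walks, for all profiles $H_x=f(|x|)$ with $f$ nondecreasing.
\end{abstract}
\maketitle

\section{Introduction}

This article determines when two or three independent simple random walks on a comb meet infinitely often. For a profile $H:\Z\to\N_0\cup\{\infty\}$, the graph $\Comb$ has vertices $(x,h)\in\Z\times\N_0$ with $h\le H_x$. Its edges join $(x,0)$ to $(x+1,0)$, and $(x,h)$ to $(x,h+1)$. We treat i.i.d.\ profiles and profiles that grow with $|x|$. Real lengths may be replaced by their integer parts, which does not affect the convergence of any series below.

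Krishnapur and Peres \cite{KP} discovered that two walks on the comb with infinite teeth meet only finitely often, although the graph is recurrent. Finite teeth were then considered in \cite{CWZ,BPS,CC,Koops,CD,DNNS}. Barlow, Peres and Sousi \cite[Section 6]{BPS} asked which laws of i.i.d.\ tooth lengths lead to infinitely many collisions. We answer this question for every law.

A graph has the \emph{infinite collision property} if two independent discrete-time simple random walks with a common starting point almost surely occupy the same vertex at infinitely many times. It has the \emph{finite collision property} if there are almost surely finitely many such times. The \emph{triple} collision properties are defined likewise with three walks. A zero-one law shows that a comb always has one of the two alternatives. Four walks meet finitely often on every comb \cite[Remark 2.3]{CD}.

Consider growing profiles first. For $H_x=|x|^\alpha$, the infinite collision property holds exactly when $\alpha\le1$ \cite{BPS}. Chen and Chen \cite{CC} proved it whenever $\sum_n(1\vee\max_{|x|\le n}H_x)^{-1}=\infty$. For $H_x=|x|\log^\beta(|x|\vee1)$ it holds exactly when $\beta\le2$, by \cite{CC} and the recent work of De Ambroggio, Ng, Nitzschner and Scali \cite{DNNS}. For three walks and $H_x=\log^\beta(|x|\vee1)$, Croydon and De Ambroggio \cite{CD} found the condition $\beta\le1$. These three phase transitions are special cases of Theorem~\ref{thm:mono}. It states that, for $H_x=f(|x|)$ with any nondecreasing $f:\N_0\to\N_0$,
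\begin{align}
\text{infinite collision property}&\iff\sum_{n\ge1}\frac{\log(2+f(n))}{1+f(n)}=\infty,\label{eq:M2}\\
\text{infinite triple collision property}&\iff\sum_{n\ge1}\frac1{n(1+f(n))\log(2+f(n))}=\infty.\label{eq:M3}
\end{align}

Now let $(H_x)_{x\in\Z}$ be i.i.d.\ under a probability measure $\bP$, with expectation $\bE$. If $\bE[H_0]<\infty$, three walks meet infinitely often \cite{CC}. For tails $\bP(H_0>z)\sim Cz^{-\gamma}$, it is proved in \cite{DNNS} that two walks meet infinitely often if $\gamma>1/3$, and that three walks meet finitely often if $\gamma\le1$. Two walks meet finitely often if $\gamma<1/3$ \cite{Koops,DNNS}. The case $\gamma=1/3$ is left open in \cite[Section 4]{DNNS}, where the infinite collision property is conjectured.

Our main result, Theorem~\ref{thm:iid}, makes no assumption on the law of $H_0$. Put $m(n)=1+\bE[H_0\wedge n]$. Then, $\bP$-almost surely,
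\begin{align}
\text{infinite collision property}&\iff\sum_{n\ge1}\frac{\bE[\log(2+H_0\wedge n)]}{m(n)^{3/2}}=\infty,\label{eq:R2}\\
\text{infinite triple collision property}&\iff\sum_{n\ge1}\frac1{n\,m(n)^2}\,\bE\Big[\frac{1+H_0\wedge n}{\log(2+H_0\wedge n)}\Big]=\infty.\label{eq:R3}
\end{align}
For example, a tail of order $z^{-1/3}\log^\beta z$ gives infinitely many collisions exactly when $\beta\le2/3$. The case $\beta=0$ proves the conjecture of \cite{DNNS}. A tail of order $z^{-1}\log^\beta z$ gives infinitely many triple collisions exactly when $\beta\le-1/2$, so a finite mean is not necessary for this. The logarithm in \eqref{eq:R2} cannot be omitted, see Remark~\ref{rem:final}.

Let us describe the proofs. Collisions high in a tooth come in large clusters, a fact exploited in \cite{KP,BPS}. We weight each collision by the reciprocal of the typical cluster size. The four series then control the expected total weight, and their convergence implies that collisions stop. The kernel bounds we need come from the resolvent of the walk, which solves an explicit one-dimensional equation on the axis.

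For the converse on growing combs, we follow the scheme of \cite{CC,CD,DNNS}: we bound the probability of a collision on each scale from below and apply the conditional Borel--Cantelli lemma. On random combs this scheme requires estimates that are uniform in the starting points, which is the obstacle at $\gamma=1/3$ identified in \cite{DNNS}. We start instead from the idea of Hutchcroft and Peres \cite{HP} of applying mass transport to the position of the last collision. Their theorem concerns reversible random rooted graphs, which here corresponds to $\bE[H_0]<\infty$. To go beyond this we use two transports. The first bounds from above the mass that the last-collision measure gives to a tooth, and the second bounds it from below. The two bounds are compatible only if the series converges.

Section~\ref{sec:not} contains notation and facts about a single tooth. Section~\ref{sec:ker} gives kernel bounds for general profiles. Growing combs are treated in Section~\ref{sec:mono} and random combs in Section~\ref{sec:iid}. These last two sections are independent of each other.

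The positive constants $c,C$ may vary between occurrences, and $a\asymp b$ means $ca\le b\le Ca$. Constants are absolute in Sections~\ref{sec:not} and~\ref{sec:ker}. Later they may depend on $f$ or on the law of $H$, but never on a scale or on the realization of $H$.

\section{Notation and preliminary results}\label{sec:not}

We read $1+a\wedge b$ as $1+\min(a,b)$. Let $\D=\{1,2,4,\dots\}$. The letters $L$ and $M$ always range over $\D$. We identify $x\in\Z$ with the vertex $(x,0)$, and $\Z$ with the axis. A comb is a recurrent tree with degrees at most $3$. We write $P_u$ for the law of the walk $X$ started at $u$, and $\tau_A$ for its entrance time in $A$. The heat kernel $p_n(u,v)=P_u(X_n=v)/\deg(v)$ is symmetric, and it is standard that
\begin{equation}\label{eq:std}
p_{2n+2}(v,v)\le p_{2n}(v,v),\qquad p_n(u,v)^2\le p_{2\lfloor n/2\rfloor}(u,u)\,p_{2\lceil n/2\rceil}(v,v).
\end{equation}

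\emph{Throughout, $j\in\{2,3\}$ is the number of walks, and a collision is a time at which all $j$ walks are at the same vertex.} Let $\PP_u$ be the law of $j$ independent walks started at $u$. The $\PP_u$-probability of infinitely many collisions is $0$ or $1$ and does not depend on $u$. This is \cite[Proposition 2.1]{BPS} for $j=2$. Its proof also covers $j=3$: each walk has a trivial tail $\sigma$-field by Orey's theorem, the joint tail is then trivial by independence, and the walks can travel together between any two vertices. We accordingly speak of the finite or infinite \emph{$j$-collision property}.

We use two classical facts. The Abel--Dini theorem says that if a series $\sum a_i$ of positive terms diverges, then so does $\sum a_i/(a_1+\dots+a_i)$. The Chernoff bounds say that if $Y$ is a sum of independent $[0,B]$-valued variables and $\bE[Y]=\mu$, then
\begin{equation}\label{eq:chern}
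\bP(Y\le\mu/2)\le e^{-\mu/(8B)},\qquad \bP(Y\ge t)\le e^{-t/(6B)}\quad(t\ge2\mu).
\end{equation}

\subsection{Weights and the walk in a tooth}
For $h,r\in\N_0$ define
\[
w(h)=\begin{cases}1/(1+h),&j=2,\\ 1/\log_2(2+h),&j=3,\end{cases}
\qquad
\phi(r)=\sum_{h=0}^rw(h)\asymp\begin{cases}\log(2+r),&j=2,\\ (1+r)/\log(2+r),&j=3.\end{cases}
\]
For a vertex $v=(x,h)$ put $w(v)=w(h)$. Since $w$ decreases from $w(0)=1$, we have $1\le\phi(r)\le1+r$, and $\phi(r)/(1+r)$ is nonincreasing. Since $\sum_{h>L}w(h)e^{-h/L}\le Lw(L)\le\phi(L)$, we also have
\begin{equation}\label{eq:wsum}
\sum_{0\le h\le r}w(h)e^{-h/L}\le2\phi(r\wedge L),\qquad r\in\N_0\cup\{\infty\}.
\end{equation}

Let $q_n(u,v)=P_u(X_n=v,\ n<\tau_\Z)/\deg(v)$. This symmetric kernel vanishes unless $u$ and $v$ lie at positive heights in the same tooth. Let $S$ be a simple random walk on $\Z$ started at $0$. Until time $\tau_\Z$, the height of the walk started at $(x,h)$ can be realized as $\min(h+S_n,2H_x-h-S_n)$. Recall that $P(S_n=d)\le C/(\sqrt{n+1}+|d|)$, and that $S$ first hits $d\neq0$ at time $n$ with probability $(|d|/n)P(S_n=d)$. Hence, for $u=(x,k)$ and $v=(x,h)$,
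\begin{equation}\label{eq:tooth}
q_n(u,v)\le\frac C{\sqrt{n+1}+|h-k|},\qquad P_v(\tau_\Z=n)\le\frac C{n+1},\qquad\sum_{n\ge0}q_n(u,v)=h\wedge k.
\end{equation}
The last identity is the Green function of a path killed at one end. Define
\[
G(u,v)=\sum_{n\ge0}p_n(u,v)^j,\qquad Q(u,v)=\sum_{n\ge0}q_n(u,v)^j .
\]
Thus $G(u,v)\deg(v)^j$ is the expected number of collisions at $v$ under $\PP_u$.

\begin{lem}\label{lem:tooth}
For every vertex $v=(x,h)$,
\[
\sum_{k=0}^hG(v,(x,k))\,w(k)\ge c,\qquad\sum_uQ(v,u)\,w(u)\le C.
\]
\end{lem}

\begin{proof}
Let $1\le n\le h^2/4$. By Kolmogorov's inequality, the event $\{S_n\le0,\ \max_{i\le n}|S_i|<2\sqrt n\}$ has probability at least $1/4$. On it, $X_n=(x,k)$ with $h-2\sqrt n<k\le h$. H\"older's inequality gives $\sum_{k\le h}p_n(v,(x,k))^j\ge cn^{-(j-1)/2}$. Summing over $n$, and including $n=0$, we get $\sum_{k\le h}G(v,(x,k))\ge c/w(h)$. The first bound follows because $w(k)\ge w(h)$.

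For the second bound we may assume $h\ge1$. If $k<h/2$, then \eqref{eq:tooth} gives $Q(v,(x,k))w(k)\le Ckh^{1-j}w(k)\le C/h$. These terms therefore have a bounded sum. If $k\ge h/2$, then $w(k)\le Cw(h)$. Using $\sum_uq_n(v,u)^2\le q_{2n}(v,v)$ and \eqref{eq:tooth}, we bound the sum of these terms by
\[
Cw(h)\sum_{n\ge0}\frac{q_{2n}(v,v)}{(n+1)^{(j-2)/2}}
\le Cw(h)\Big(\sum_{n<h^2}(n+1)^{-(j-1)/2}+h^{2-j}\cdot h\Big)\le C.\qedhere
\]
\end{proof}

\subsection{First and last collisions}
Define
\[
\eps(v)=\deg(v)^j\,\PP_v(\text{no collision at any time }n\ge1),\qquad
\xi_L(x)=\sum_{0\le h\le H_x}\eps(x,h)e^{-h/L}.
\]
Decomposing according to the time and place of the last collision, as in \cite{HP}, gives
\begin{equation}\label{eq:last}
\sum_vG(u,v)\,\eps(v)=\PP_u(\text{finitely many collisions})\le1,
\end{equation}
with the convention $\infty\cdot0=0$.

\begin{lem}\label{lem:first}
\textup{(1)} If $\sum_vG(0,v)w(v)<\infty$, the finite $j$-collision property holds.

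\textup{(2)} For all $x$ and $L$, we have $\xi_L(x)\le C\phi(H_x\wedge L)$.
\end{lem}

\begin{proof}
(1) Give a collision at $v$ the weight $w(v)$, and let $W_n$ be the total weight of the collisions at times $\ge n$. The hypothesis gives $\EE_0[W_0]<\infty$, so $\EE_0[W_n]\to0$. By Lemma~\ref{lem:tooth}, $\EE_v[W_0]\ge c$ for every $v$. The strong Markov property then gives $c\,\PP_0(\text{some collision at a time}\ge n)\le\EE_0[W_n]\to0$.

(2) Let $r\le H_x$ be an integer. By Lemma~\ref{lem:tooth}, the symmetry of $G$ and \eqref{eq:last},
\[
c\sum_{h\le r}\eps(x,h)\le\sum_{k\le r}w(k)\sum_{h\le r}G((x,k),(x,h))\,\eps(x,h)\le\sum_{k\le r}w(k).
\]
The function $h\mapsto e^{-h/L}$ is a positive combination of the indicators $\one_{\{h\le r\}}$. So the claim follows from \eqref{eq:wsum}.
\end{proof}

\section{Resolvent and heat kernel bounds on general combs}\label{sec:ker}

The profile is arbitrary in this section. Our aim is to bound $G$ in terms of the resolvent on the axis.

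\subsection{The resolvent}
Fix $L$, and set
\[
s=1/\cosh(1/L),\qquad g_L(u,v)=\sum_{n\ge0}s^np_n(u,v).
\]
Then $1-s\asymp L^{-2}$, and $s^n\ge c$ for $n\le L^2$. Solving the recurrence in a tooth gives
\begin{equation}\label{eq:psi}
E_{(x,h)}[s^{\tau_\Z}]=\frac{\cosh((H_x-h)/L)}{\cosh(H_x/L)}\in[e^{-h/L},2e^{-h/L}],
\end{equation}
where the ratio means $e^{-h/L}$ if $H_x=\infty$. Fix $y\in\Z$ and write $\eta=g_L(\cdot,y)$. If $H_x\ge1$, then $\eta(x,1)=\eta(x)E_{(x,1)}[s^{\tau_\Z}]$. Conditioning on the first step therefore yields, for $x\in\Z$,
\begin{equation}\label{eq:schr}
(2+V_x)\eta(x)-\eta(x-1)-\eta(x+1)=\cosh(1/L)\one_{\{x=y\}},
\end{equation}
where
\begin{equation}\label{eq:V}
V_x=2(\cosh(1/L)-1)+\sinh(1/L)\tanh(H_x/L)\asymp\frac{1+H_x\wedge L}{L^2}.
\end{equation}
Since $\eta$ is summable, we may sum \eqref{eq:schr} to obtain
\begin{equation}\label{eq:flux}
\sum_{z\in\Z}V_z\eta(z)=\cosh(1/L)\le2,\qquad\eta(x)-\eta(x+1)=\sum_{z>x}V_z\eta(z)\quad(x\ge y).
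\end{equation}
The mirror identity holds for $x\le y$. In particular, on the axis $\eta$ is $2$-Lipschitz and decreases away from $y$.

\begin{lem}\label{lem:up}
Let $y\in\Z$ and $R\in\N$, and suppose that
\begin{equation}\label{eq:thick}
\sum_{z:\,2r<z-y\le4r}(1+H_z\wedge L)\ge\frac{rL^2}{R^2}\qquad\text{for all }r\in\{R,2R,4R,\dots\}.
\end{equation}
Then
\[
g_L(x,y)\le CR\Big(1+\frac{x-y}R\Big)^{-5}\quad(x\ge y),\qquad\sum_{x\ge y}\Big(1+\frac{x-y}R\Big)^2V_x\,g_L(x,y)\le C.
\]
The mirror statement holds to the left of $y$.
\end{lem}

\begin{proof}
Take $y=0$. For $r$ as in \eqref{eq:thick}, the relations \eqref{eq:V} and \eqref{eq:flux} give
\begin{equation}\label{eq:decay}
\eta(r)\ge\eta(r)-\eta(2r)\ge r\sum_{z>2r}V_z\eta(z)\ge c(r/R)^2\eta(4r).
\end{equation}
The sum here is at most $2$, so $r=R$ gives $\eta(4R)\le CR$. Hence $\eta(0)\le CR$ by the Lipschitz property. Once $r/R$ exceeds a constant, \eqref{eq:decay} also gives $\eta(4r)\le4^{-5}\eta(r)$. Iteration and monotonicity prove the first claim. Inserting it into \eqref{eq:decay} shows that $\sum_{z>2r}V_z\eta(z)\le C(R/r)^6$. Together with \eqref{eq:flux}, this gives the second claim by summation over dyadic intervals.
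\end{proof}

\begin{lem}\label{lem:low}
Let $N\in\N$ and $K>0$. If $\sum_{|z|\le2N}V_z\le K/N$, then $g_L(x,0)\ge Ne^{-8K}/16$ for $|x|\le N$.
\end{lem}

\begin{proof}
With $y=0$, \eqref{eq:schr} implies $\eta(x)\ge\frac12e^{-V_x/2}(\one_{\{x=0\}}+\eta(x-1)+\eta(x+1))$. Let $\ell_z$ count the visits of $x+S$ to $z$ before it hits $\pm2N$. Iterating the inequality gives
\[
\eta(x)\ge\tfrac12E\Big[\ell_0\exp\Big(-\tfrac12\sum_zV_z\ell_z\Big)\Big].
\]
By gambler's ruin, $E[\ell_z]\le2N$ and $P(\ell_0\ge N)\ge\frac12(1-\frac1{2N})^{N-1}\ge\frac14$. By Markov's inequality, $P(\sum_zV_z\ell_z>16K)\le\frac18$. The claim follows.
\end{proof}

\subsection{The collision kernel}
For $x,y\in\Z$ define the symmetric quantity
\[
\Gamma_L(x,y)=L^{2-2j}\,g_L(x,y)\,\big(g_L(x,y)+|x-y|\big)^{j-1}.
\]
Whenever Lemma~\ref{lem:up} or its mirror statement applies to the pair $x,y$, it gives
\begin{equation}\label{eq:Gamma}
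\Gamma_L(x,y)\le CL^{2-2j}R^j(1+|x-y|/R)^{-3}.
\end{equation}

\begin{prop}\label{prop:ker}
Let $u=(y,k)$ and $v=(x,h)$. For all $L_0\in\D\cup\{\infty\}$,
\begin{equation}\label{eq:Gup}
\sum_{n<L_0^2}p_n(u,v)^j\le4Q(u,v)+C\sum_{L\le L_0}e^{-(h+k)/L}\,\Gamma_L(x,y).
\end{equation}
For all $L\in\D$,
\begin{equation}\label{eq:Glow}
G(u,v)\ge cL^{2-2j}e^{-j(h+k)/L}g_L(x,y)^j.
\end{equation}
\end{prop}

\begin{proof}
Put $\tilde p_n=p_n(u,v)-q_n(u,v)$. Splitting a path at its first and last visits to the axis, and reversing the final piece, we get
\begin{equation}\label{eq:conv}
\tilde p_n=\sum_{a+b+a'=n}P_u(\tau_\Z=a)\,p_b(y,x)\,P_v(\tau_\Z=a').
\end{equation}
By \eqref{eq:psi},
\begin{equation}\label{eq:lap}
e^{-(h+k)/L}g_L(x,y)\le\sum_ns^n\tilde p_n\le4e^{-(h+k)/L}g_L(x,y).
\end{equation}
Jensen's inequality for the weights $(1-s)s^n$ gives $G(u,v)\ge(1-s)^{j-1}(\sum_ns^n\tilde p_n)^j$. This proves \eqref{eq:Glow}.

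Let $\Lambda=g_L(x,y)+|x-y|$. For $z\in\{x,y\}$ and $2i\le L^2$, \eqref{eq:std} and the Lipschitz property give $(i+1)p_{2i}(z,z)\le Cg_L(z,z)\le C\Lambda$. By \eqref{eq:std} again, $p_b(y,x)\le C\Lambda/(b+1)$ for $b<L^2$.

Now let $n<L^2$. The terms of \eqref{eq:conv} with $b\ge n/3$ contribute at most $C\Lambda/(n+1)$. By \eqref{eq:tooth}, the terms with $a\ge n/3$ or $a'\ge n/3$ contribute at most $C(n+1)^{-1}\sum_{b\le n}p_b(y,x)\le C\Lambda/(n+1)$. So $\tilde p_n\le C\Lambda/(n+1)$, and \eqref{eq:lap} yields
\[
\sum_{n:\,L^2/4<n+1\le L^2}\tilde p_n^{\,j}\le C(\Lambda/L^2)^{j-1}\sum_ns^n\tilde p_n\le Ce^{-(h+k)/L}\Gamma_L(x,y).
\]
Summing over $L\le L_0$ and using $p_n^j\le4q_n^j+4\tilde p_n^{\,j}$ proves \eqref{eq:Gup}.
\end{proof}

Since $Q(0,\cdot)=0$, the bounds \eqref{eq:Gup} and \eqref{eq:wsum} turn Lemma~\ref{lem:first}(1) into the following criterion.

\begin{cor}\label{cor:fin}
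If $\sum_L\sum_{x\in\Z}\Gamma_L(x,0)\phi(H_x\wedge L)<\infty$, then $\Comb$ has the finite $j$-collision property.
\end{cor}

\section{Sharp criteria for collisions on growing combs}\label{sec:mono}

Set $\theta(r)=\phi(r)/(1+r)^{j-1}$. The cases $j=2$ and $j=3$ of the next theorem are \eqref{eq:M2} and \eqref{eq:M3}.

\begin{thm}\label{thm:mono}
Let $H_x=f(|x|)$, where $f:\N_0\to\N_0$ is nondecreasing. Then $\Comb$ has the infinite $j$-collision property if $\sum_{n\ge1}n^{2-j}\theta(f(n))=\infty$, and the finite $j$-collision property otherwise.
\end{thm}

The function $\theta$ is nonincreasing and satisfies
\begin{equation}\label{eq:theta}
\theta(r)\le C\,\frac{\log(2+r)}{1+r},\qquad\theta(r')\le C\Big(\frac{1+r}{1+r'}\Big)^{1/2}\theta(r)\quad(r\le r').
\end{equation}
In this section $N$ also ranges over $\D$. Put
\[
t(N)=N^{3-j}\theta(f(N)),\qquad\Sigma(N)=\sum_{M\le N}t(M).
\]
By Cauchy condensation, the series in the theorem converges if and only if $\sum_Nt(N)$ does.

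\subsection{The finite collision regime}
Assume $\sum_Nt(N)<\infty$. Given $L$, let $R$ be the least element of $\D$ with $R^2(1+f(R)\wedge L)\ge L^2$. Then $R\le L$, and $\mu=L^2/R^2$ is a power of $4$. Condition \eqref{eq:thick} holds on both sides of $0$. The monotonicity of $\phi(r)$ and of $\phi(r)/(1+r)$ gives
\[
\phi(H_x\wedge L)\le\phi(\mu)\Big(1+\frac{1+H_x\wedge L}\mu\Big)\le C\phi(\mu)(1+R^2V_x).
\]
The two bounds of Lemma~\ref{lem:up} now yield
\begin{equation}\label{eq:monoL}
\sum_x\Gamma_L(x,0)\phi(H_x\wedge L)\le CL^{2-2j}R^{j+1}\phi(\mu)\le CR^{3-j}\theta(\mu).
\end{equation}
We sum this over $L$, using \eqref{eq:theta}. The scales with $R=1$ contribute at most $C\sum_L\theta(L^2)<\infty$. If $R\ge2$, minimality gives $4\mu>1+f(R/2)\wedge L$, and there are two cases.

If $f(R/2)\ge L$, then $\mu>L/4$ and $R<2\sqrt L$. So \eqref{eq:monoL} is at most $CL^{-1/2}\log(2L)$, which is summable. Otherwise $4\mu>1+f(R/2)$. For a fixed $R$, distinct scales $L$ give distinct powers $\mu$ of $4$, so these scales contribute at most $CR^{3-j}\theta(f(R/2))\le Ct(R/2)$ in total. This is summable over $R$. Corollary~\ref{cor:fin} gives the finite $j$-collision property.

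\subsection{Good scales and a lower bound on the heat kernel}
From now on assume $\sum_Nt(N)=\infty$. By \eqref{eq:theta}, we can fix $K$ so that $1+f(4N)>K(1+f(N))$ implies $t(4N)\le t(N)/2$. Call $N$ \emph{good} if
\[
1+f(4N)\le K(1+f(N))\qquad\text{and}\qquad1+f(N)\le N^{3/2}.
\]
The sum of $t(4N)$ over the scales violating the second condition is finite, by \eqref{eq:theta}. Since $t(4N)\le4t(N)$ for all $N$, we obtain
\[
4\sum_{N\le M\text{ good}}t(N)\ge\sum_{N\le M}t(4N)-\tfrac12\Sigma(M)-C\ge\tfrac12\Sigma(M)-C.
\]
The Abel--Dini theorem, applied along the good scales, then gives
\begin{equation}\label{eq:good}
\sum_{N\text{ good}}t(N)/\Sigma(N)=\infty.
\end{equation}

For good $N$, write $F=1+f(N)$. Let $D$ be the set of vertices $(x,h)$ with $|x|<4N$, so that $|D|\le8KNF$. Let $p^D_n$ be the heat kernel of the walk killed on leaving $D$.

\begin{lem}\label{lem:killed}
For every large good $N$ there is an integer $T\asymp N^2F$ with the following property. If $u,v$ have horizontal coordinates in $[-2N,2N]$, and $n\in[2T,4T]$ has the same parity as their distance, then $p_n^D(u,v)\ge c/(NF)$.
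\end{lem}

\begin{proof}
Let $\lambda=\cos\alpha$, with $\alpha\in(0,\pi/2)$, be the top eigenvalue of the killed transition operator. Let $\chi$ be its positive eigenfunction, normalized by $\sum_v\chi(v)^2\deg(v)=1$ and set to zero outside $D$. The test function $(x,h)\mapsto4N-|x|$ has energy $8N$ and squared norm at least $4N^3F$. Thus $1-\lambda\le2/(N^2F)$. For large $N$ and $|x|<4N$, it follows that $\alpha H_x\le C\sqrt F/N\le1$.

On each tooth, $\chi(x,h)=\chi(x,H_x)\cos(\alpha(H_x-h))$. Hence $\chi(x)\le\chi(x,h)\le2\chi(x)$. The eigenvalue equation at $x$ then gives $\chi(x-1)+\chi(x+1)\le2\chi(x)$. So $\chi$ is concave on $[-4N,4N]$, and it is even because $\lambda$ is simple. Therefore $\chi\le2\chi(0)$ on $D$, and $\chi(0)^2\ge c/(NF)$. By the spectral expansion,
\begin{equation}\label{eq:diag}
p_b^D(0,0)\ge c\lambda^b/(NF)\qquad\text{for even }b.
\end{equation}

Starting from $u$, the walk hits $0$ before $D^c$ with probability at least $1/2$. It reaches the axis in mean time at most $(KF)^2$. From there, the Green function killed on $\{0\}\cup D^c$ is at most $2N$, so this set is reached in mean time at most $6N|D|$. Both times are at most $CN^2F$. By Markov's inequality we can choose $T\asymp N^2F$, independent of $u$, such that $P_u(\tau_0\le T,\ \tau_0<\tau_{D^c})\ge1/4$. Splitting at the first and last visits to $0$ gives
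\[
p_n^D(u,v)\ge\sum_{a,a'\le T}P_u(\tau_0=a<\tau_{D^c})\,p^D_{n-a-a'}(0,0)\,P_v(\tau_0=a'<\tau_{D^c}).
\]
When both probabilities are nonzero, $n-a-a'$ is even. The claim follows from \eqref{eq:diag} and $\lambda^{4T}\ge c$.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:scale}
Let $N$ be large and good. Start $j$ walks at vertices with horizontal coordinates in $[-N,N]$ and even mutual distances. With probability at least $ct(N)/\Sigma(N)$, they collide before any of them leaves $D$.
\end{prop}

\begin{proof}
Let $U$ be the set of vertices $(x,h)$ with $N<x\le2N$. Let $W$ be the total weight of the collisions in $U$ that occur by time $4T$ and before any walk leaves $D$. Lemma~\ref{lem:killed} gives
\[
\EE[W]\ge cT\cdot N\phi(f(N))\cdot(NF)^{-j}\ge ct(N).
\]
Choose $L_0\in\D$ with $4T<L_0^2\le CN^2F$. Apply the strong Markov property at the first collision counted by $W$, and then use \eqref{eq:Gup}, Lemma~\ref{lem:tooth} and \eqref{eq:wsum}. This yields
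\[
\EE[W\mid W>0]\le C+C\max_{N<y\le2N}\sum_{L\le L_0}\ \sum_{N<x\le2N}\Gamma_L(x,y)\phi(H_x\wedge L).
\]
Here $\phi(H_x\wedge L)\le C\phi(F\wedge L)$, since $N$ is good. With $R=\lceil L/\sqrt{F\wedge L}\rceil$, condition \eqref{eq:thick} holds to the right of every point beyond $N$. As $\Gamma_L$ is symmetric, \eqref{eq:Gamma} holds for all $x,y>N$. So the inner sum is at most
\[
CL^{2-2j}R^{j+1}\phi(F\wedge L)\le
\begin{cases}CL^{(5-3j)/2}\phi(L),&L\le F,\\ C(L/\sqrt F)^{3-j}\theta(f(N)),&L>F.\end{cases}
\]
The first expression is summable over all $L$. The sum of the second over $F<L\le L_0$ is at most $CN\theta(f(N))$ if $j=2$, and at most $C\log(2N)\theta(f(N))$ if $j=3$. Both are at most $C\Sigma(N)$, because $\theta\circ f$ is nonincreasing. Hence $\PP(W>0)=\EE[W]/\EE[W\mid W>0]\ge ct(N)/\Sigma(N)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mono}]
Start the walks at $0$. Let $\sigma_N$ be the first time one of them hits $\pm N$, and let $B_N$ be the event that a collision occurs in $[\sigma_N,\sigma_{4N})$. For large good $N$, Proposition~\ref{prop:scale} shows that $B_N$ has conditional probability at least $ct(N)/\Sigma(N)$, given the past at time $\sigma_N$. By \eqref{eq:good}, these bounds have an infinite sum along the even or the odd powers of $2$. Along that subsequence, L\'evy's conditional Borel--Cantelli lemma shows that infinitely many $B_N$ occur almost surely.
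\end{proof}

\section{Sharp criteria for collisions on random combs}\label{sec:iid}

Let $(H_x)_{x\in\Z}$ be i.i.d.\ with any law on $\N_0\cup\{\infty\}$, and put
\[
m(n)=1+\bE[H_0\wedge n],\qquad\Phi(n)=\bE[\phi(H_0\wedge n)].
\]
The cases $j=2$ and $j=3$ of our main theorem are \eqref{eq:R2} and \eqref{eq:R3}.

\begin{thm}\label{thm:iid}
If the series
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac{\Phi(n)}{n^{j-2}\,m(n)^{(j+1)/2}}
\end{equation}
diverges, then $\Comb$ has the infinite $j$-collision property $\bP$-almost surely. If it converges, then $\Comb$ has the finite $j$-collision property $\bP$-almost surely.
\end{thm}

Both $m$ and $\Phi$ are nondecreasing, and each at most doubles when its argument doubles. Moreover $1\le\Phi(n)\le m(n)\le1+n$. Define
\[
N_L=\big\lceil L/\sqrt{m(L)}\big\rceil,\qquad b(L)=L^{2-2j}N_L^{j+1},\qquad a(L)=b(L)\Phi(L).
\]
The number $N_L$ plays the role of the horizontal distance travelled in time $L^2$. We have $N_L\le L$ and $N_L\le2L/\sqrt{m(L)}$. In particular $b(L)\asymp L^{3-j}m(L)^{-(j+1)/2}$, so \eqref{eq:series} converges if and only if $\sum_La(L)$ does. Finally, let
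\[
\kappa(L)=\bE[\xi_L(0)].
\]
This is nondecreasing in $L$, and finite by Lemma~\ref{lem:first}(2).

\subsection{Environment estimates}

\begin{lem}\label{lem:env}
For $\ell,L\in\D$ with $\ell\le L$, put $Y_{L,\ell}=\sum_x\Gamma_L(x,0)\phi(H_x\wedge\ell)$. Then
\[
\bE[Y_{L,\ell}]\le Cb(L)\Phi(\ell),\qquad\bE[\xi_L(0)Y_{L,\ell}]\le Cb(L)\Phi(\ell)\,(\kappa(L)+1).
\]
\end{lem}

\begin{proof}
Write $N=N_L$ and $m=m(L)$. We have
\[
\frac{\phi(H_0\wedge\ell)}{\phi(\ell)}\ge\frac{1+H_0\wedge\ell}{1+\ell}\ge\frac{1+H_0\wedge L}{1+L}.
\]
Taking expectations gives
\begin{equation}\label{eq:ratio}
\frac{N\Phi(\ell)}{\phi(\ell)}\ge\frac{Nm}{1+L}\ge\frac{\sqrt m}2.
\end{equation}
Call $t\in\D$ \emph{regular} if, with $r=tN$ and for both choices of sign,
\[
\sum_{2r<\pm z\le4r}(1+H_z\wedge L)\ge rm,\qquad\sum_{0<|z|\le r}\phi(H_z\wedge\ell)\le4r\Phi(\ell).
\]
By \eqref{eq:chern} and \eqref{eq:ratio}, $t$ fails to be regular with probability at most $3e^{-t\sqrt m/8}$. Let $Z$ be the least element of $\D$ such that all dyadic $t\ge Z$ are regular. Then $Z$ is almost surely finite, it is independent of $H_0$, and
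\begin{equation}\label{eq:Z}
\bE[Z^4\one_{\{Z>1\}}]\le Ce^{-\sqrt m/8}.
\end{equation}

Set $R=ZN$. Since $m\ge L^2/R^2$, condition \eqref{eq:thick} holds on both sides of $0$. By \eqref{eq:ratio}, $\phi(H_0\wedge\ell)\le2N\Phi(\ell)$. Thus $\sum_{|z|\le r}\phi(H_z\wedge\ell)\le6r\Phi(\ell)$ for $r=R,2R,4R,\dots$. Summing \eqref{eq:Gamma} over dyadic intervals gives
\[
Y_{L,\ell}\le CL^{2-2j}R^{j+1}\Phi(\ell)\le CZ^4\,b(L)\Phi(\ell).
\]
The first claim follows from \eqref{eq:Z}. For the second, Lemma~\ref{lem:first}(2) and the independence of $Z$ and $H_0$ give
\[
\bE[\xi_L(0)Z^4]\le\kappa(L)+C\Phi(L)\,\bE[Z^4\one_{\{Z>1\}}]\le\kappa(L)+Cme^{-\sqrt m/8}\le\kappa(L)+C.\qedhere
\]
\end{proof}

\subsection{Two mass transports}
In this subsection we assume that the finite $j$-collision property holds $\bP$-almost surely. The sum in \eqref{eq:last} then equals $1$ for every $u$. In particular $\eps$ does not vanish identically, so $\kappa(1)>0$ by stationarity.

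We use mass transport in the following elementary form. If $\Psi(x,y)\ge0$ is a function of the environment seen from $x$ and of $y-x$, then $\bE\sum_x\Psi(0,x)=\bE\sum_x\Psi(x,0)$. This follows by shifting each term.

\begin{prop}\label{prop:one}
We have $\sum_Lb(L)\kappa(L)<\infty$.
\end{prop}

\begin{proof}
Mass transport applied to \eqref{eq:last} gives
\begin{equation}\label{eq:mt}
1\ge\bE\Big[\sum_x\sum_{h\le H_x}G(0,(x,h))\,\eps(x,h)\Big]=\bE\Big[\sum_{h\le H_0}\eps(0,h)\sum_xG(x,(0,h))\Big].
\end{equation}
For $K\ge8$, define the event
\[
\mathcal A_L=\Big\{\sum_{0<|z|\le2N_L}(1+H_z\wedge L)\le KN_Lm(L)\Big\}.
\]
On $\mathcal A_L$, \eqref{eq:V} gives $\sum_{|z|\le2N_L}V_z\le C(KN_Lm(L)+1+L)/L^2\le CK/N_L$. By Lemma~\ref{lem:low} and \eqref{eq:Glow}, there is $c_K>0$ with
\[
\sum_{N_L/2<x\le N_L}G(x,(0,h))\ge c_K\,b(L)e^{-4h/L}\one_{\mathcal A_L}.
\]
The quantity $L/\sqrt{m(L)}$ grows by a factor at least $\sqrt2$ when $L$ doubles. So each $x$ belongs to a bounded number of the intervals $(N_L/2,N_L]$, and \eqref{eq:mt} implies
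\begin{equation}\label{eq:mt2}
\sum_{L\ge4}b(L)\,\bE[\xi_{L/4}(0)\one_{\mathcal A_L}]<\infty.
\end{equation}
The event $\mathcal A_L$ is independent of $H_0$. By Lemma~\ref{lem:first}(2), \eqref{eq:chern} and \eqref{eq:ratio},
\[
\bE[\xi_{L/4}(0)\one_{\mathcal A_L^c}]\le C\Phi(L)\,\bP(\mathcal A_L^c)\le Cm(L)e^{-K\sqrt{m(L)}/12}.
\]
Since $m(L)\ge1$, we can choose $K$ so that the right side is at most $\kappa(1)/2$ for all $L$. The expectation in \eqref{eq:mt2} is then at least $\kappa(L/4)/2$. As $b(L)\ge cb(L/4)$, the claim follows.
\end{proof}

\begin{prop}\label{prop:two}
Let $A(M)=\sum_{L\le M}a(L)$. For all large $M$, we have $\kappa(M)\ge c\,\Phi(M)/A(M)$.
\end{prop}

\begin{proof}
Let $u=(0,k)$ with $k\le H_0\wedge M$. Inserting \eqref{eq:Gup} into \eqref{eq:last} gives
\[
1\le4\sum_{h\le H_0}Q(u,(0,h))\,\eps(0,h)+C\sum_Le^{-k/L}\sum_x\Gamma_L(x,0)\,\xi_L(x).
\]
The sum $\sum_{h>8M}Q(u,(0,h))\eps(0,h)$ is the $\PP_u$-probability that the last collision occurs above height $8M$, before any walk has visited the axis. By gambler's ruin for one walk, this is at most $1/8$. We may thus restrict the first sum to $h\le8M$ if we replace the left side by $1/2$.

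Multiply the resulting inequality by $w(k)$ and sum over $k\le H_0\wedge M$. For the first term, use Lemma~\ref{lem:tooth} and $\sum_{h\le8M}\eps(0,h)\le e^8\xi_M(0)$. For the second, use \eqref{eq:wsum}. We obtain
\[
\phi(H_0\wedge M)\le C\xi_M(0)+C\sum_L\sum_x\phi(H_0\wedge M\wedge L)\,\Gamma_L(x,0)\,\xi_L(x).
\]
By mass transport, the sum over $x$ has expectation $\bE[\xi_L(0)Y_{L,L\wedge M}]$. Now apply Lemma~\ref{lem:env}, noting that $\kappa(L)+1\le C\kappa(L)$ because $\kappa(1)>0$. This gives
\begin{align*}
\Phi(M)&\le C\kappa(M)+C\sum_Lb(L)\Phi(L\wedge M)\kappa(L)\\
&\le C\kappa(M)\big(1+A(M)\big)+C\Phi(M)\sum_{L>M}b(L)\kappa(L).
\end{align*}
By Proposition~\ref{prop:one}, the last term is at most $\Phi(M)/2$ for large $M$. Since $A(M)\ge a(1)\ge1$, the claim follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Suppose that $\sum_La(L)<\infty$. Then $\bE[\sum_LY_{L,L}]<\infty$ by Lemma~\ref{lem:env}, and Corollary~\ref{cor:fin} gives the finite $j$-collision property almost surely.

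Conversely, suppose that the finite $j$-collision property has positive probability. It is a shift-invariant event, so it has probability one. Propositions~\ref{prop:one} and~\ref{prop:two} give, for some $M_0$,
\[
\sum_{M\ge M_0}\frac{a(M)}{A(M)}=\sum_{M\ge M_0}b(M)\frac{\Phi(M)}{A(M)}\le C\sum_Mb(M)\kappa(M)<\infty.
\]
By the Abel--Dini theorem, $\sum_Ma(M)<\infty$. So if this series diverges, the finite $j$-collision property fails almost surely, and the zero-one law gives the infinite one.
\end{proof}

\begin{cor}
Suppose that $\bP(H_0>z)\asymp z^{-\gamma}\log^\beta z$ for large $z$, where $\gamma>0$ and $\beta\in\mathbb R$. Then, almost surely:
\begin{enumerate}
\item the infinite collision property holds if and only if $\gamma>1/3$, or $\gamma=1/3$ and $\beta\le2/3$;
\item the infinite triple collision property holds if and only if $\gamma>1$, or $\gamma=1$ and $\beta\le-1/2$.
\end{enumerate}
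\end{cor}

\begin{proof}
We have $m(n)\asymp n^{1-\gamma}\log^\beta n$ if $\gamma<1$, and $m(n)\asymp\log^{1+\beta}n$ if $\gamma=1$ and $\beta>-1$. In the remaining cases $m(n)=O(\log\log n)$. For $j=2$ the function $\Phi$ is bounded, and (1) follows.

Let $j=3$. If $\gamma<1$, then \eqref{eq:series} converges because $\Phi\le m$. If $\gamma=1$ and $\beta\ge0$, it converges because $\Phi(n)=O(\log^\beta n\,\log\log n)$. In all other cases $\Phi$ is bounded, and \eqref{eq:series} behaves like $\sum_nn^{-1}m(n)^{-2}$. This gives (2).
\end{proof}

\begin{rem}\label{rem:final}
(1) At the critical exponent, independence is not needed. Let $H$ be any stationary sequence for which the finite $j$-collision property has positive probability. Then $\kappa(1)>0$, and the proof of \eqref{eq:mt2} is unchanged. We have $\xi_1(0)\le C$, and $\bP(\mathcal A_L^c)\le4/K$ by Markov's inequality. For large $K$, the expectation in \eqref{eq:mt2} is therefore at least $\kappa(1)/2$, so $\sum_Lb(L)<\infty$. Consequently, every stationary profile with $\bP(H_0>z)\le Cz^{-1/3}$ has the infinite collision property almost surely.

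(2) The numerator in \eqref{eq:R2} matters. Define
\[
\rho_1=\tfrac14,\qquad h_i=\lceil\exp(2^i/\rho_i)\rceil,\qquad\rho_{i+1}=2^i(\rho_ih_i)^{-1/2}.
\]
By induction, $\rho_{i+1}\le\rho_i/2$ and $\rho_{i+1}h_{i+1}\ge4\rho_ih_i$. Let $H_0=h_i$ with probability $\rho_i$, and $H_0=0$ with the remaining probability. For $h_i\le n<h_{i+1}$ we have $m(n)\asymp\rho_ih_i+\rho_{i+1}n$. So the sum of $m(n)^{-3/2}$ over this range is of order $\rho_{i+1}^{-1}(\rho_ih_i)^{-1/2}=2^{-i}$. On the same range, the numerator in \eqref{eq:R2} is at least $\rho_i\log h_i\ge2^i$. Thus two walks collide infinitely often, although $\sum_nm(n)^{-3/2}<\infty$. Only finitely many of these collisions take place on the axis, since \eqref{eq:Gup} and Lemma~\ref{lem:env} give $\bE[\sum_xG(0,x)]\le C\sum_Lb(L)<\infty$. In contrast, the collisions constructed in \cite{DNNS} for $\gamma\in(1/3,1)$ all lie on the axis.
\end{rem}

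\end{document}
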